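\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\T}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathop{\rm res}}

\begin{document}

\title{Spinor tau-functions of the B-Toda hierarchies\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Toda lattice with a constraint of type B defined by a skew-symmetric difference operator of any order $m$. The B-Toda hierarchy is the case $m=1$. We show that the constraint follows from one scalar equation for the Toda tau-function, imposed at three lattice sites. For $m=1$ this proves a conjecture of Prokofev and Zabrodin, up to an exponential factor which cannot be omitted. For every $m$ we construct a tau-function with values in spinors of ${\rm Spin}(2m)$ and prove that its bilinear equation is equivalent to the constrained hierarchy. The Toda tau-function is expressed through it bilinearly at all values of the times. Soliton solutions are given explicitly.
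\end{abstract}

\tableofcontents

\section{Introduction}

The 2D Toda hierarchy \cite{UT84} describes commuting deformations of two Lax operators $L$, $\bar L$, which are series in the shift $\Lambda =e^{\p_n}$, $n\in \ZZ$. The deformation parameters are two independent sets of times, $\bt =\{t_1,t_2,\ldots \}$ and $\bar \bt =\{\bar t_1,\bar t_2,\ldots \}$. Each solution is encoded in a tau-function $\tau_n(\bt ,\bar \bt )$. Two questions arise for any subhierarchy: which Toda tau-functions belong to it, and whether it has a tau-function of its own.

The B-Toda subhierarchy is due to Krichever and Zabrodin \cite{KZ22} (see also \cite{GK10}). It lives on the subspace $\bt =-\bar \bt =\T$ and is defined by
\begin{equation}\label{con}
Q\bar L=L^{\dag}Q, \qquad Q^{\dag}=-Q,
\end{equation}
where $Q=\Lambda^{-1}e^{-\varphi (n)}-e^{-\varphi (n)}\Lambda$ and $e^{\varphi (n)}=\tau_{n+1}/\tau_n$. Its continuous prototype, BKP, belongs to an infinite family of subhierarchies of KP \cite{DJKM81}. It was asked in \cite{KZ22} whether the Toda lattice has similar higher constraints.

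Prokofev and Zabrodin \cite{PZ23} answered both questions for B-Toda. They wrote the constraint as
\begin{equation}\label{PZ}
\begin{split}
&\tau_n(\T ,-\T -[z^{-1}])\, \tau_{n-1}(\T ,-\T -[z^{-1}])\\
&\qquad =(1-z^{-2})\, \tau_n(\T +[z^{-1}],-\T -[z^{-1}])\, \tau_{n-1}(\T ,-\T ),
\end{split}
\end{equation}
where $[z^{-1}]=\{z^{-1},\frac12 z^{-2},\frac13 z^{-3},\ldots \}$. They also found the factorization $\tau_n(\T ,-\T )=\tau^B_n(\T )\tau^B_{n-1}(\T )$ and a bilinear equation for $\tau^B$. Guided by the CKP case \cite{KZ21}, they conjectured that (\ref{PZ}) is implied by its lowest coefficient,
\begin{equation}\label{first}
\bigl (\p_{t_1}\log \tau_{n+1}+\p_{\bar t_1}\log \tau_{n}\bigr )\big |_{\bar \bt =-\bt}=0.
\end{equation}
The equation for $\tau^B$ was later recognized as the large BKP hierarchy of \cite{JM83,KL98}, see \cite{Z24,GWRC24}. The equivalence of its Lax and bilinear forms was established in \cite{GWRC24}, and its relation to the Toda chain in \cite{Z26}. All these results concern the operator $Q$ of order one.

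In this paper $Q$ in (\ref{con}) is a skew-symmetric difference operator of an arbitrary order $m\geq 1$, i.e., it contains the shifts from $\Lambda^{-m}$ to $\Lambda^{m}$. We call the resulting subhierarchy the B-Toda hierarchy of order $m$, and we prove three theorems about it.

Theorem \ref{th1} says that, up to a normalization of $\tau$, the whole constraint is equivalent to the scalar equation
\begin{equation}\label{scalar}
\res \, z^{m-1}\, \tau_{n+1}(\T +[z^{-1}],-\T )\, \tau_{n}(\T ,-\T +[z^{-1}])=0
\end{equation}
for three consecutive values of $n$. Here and below $\res$ is the coefficient of $z^{-1}$. At $m=1$ equation (\ref{scalar}) is (\ref{first}). We deduce that the conjecture of \cite{PZ23} holds after multiplying $\tau$ by a unique factor which does not affect the Lax operators, and that it fails without this factor.

Theorem \ref{th2} provides the tau-function of the hierarchy of order $m$. It is a spinor $\sigma_n(\T )$ with $2^{m-1}$ components which obeys the bilinear equation (\ref{bil}). The factorization of \cite{PZ23} is replaced by
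\begin{equation}\label{pair}
\tau_n(\T ,-\T )=\beta \bigl (\sigma_n(\T ),\sigma_{n-m}(\T )\bigr ),
\end{equation}
where $\beta$ is the invariant pairing of spinors. The correspondence between $\tau$ and $\sigma$ is one-to-one modulo ${\rm Spin}(2m,\CC )$. For $m=1$ this recovers results of \cite{PZ23,GWRC24}.

Theorem \ref{th3} extends (\ref{pair}) from the subspace $\bar \bt =-\bt$ to all times, by an explicit formula bilinear in $\sigma$. To our knowledge, Theorems \ref{th1} and \ref{th3} are new already for $m=1$.

Several of our tools are known. Hierarchies of types B and D were described by Kac and van de Leur \cite{KL98} as equations for pure spinors \cite{C54}. Equation (\ref{bil}) is such an equation, with $2m$ fermionic modes left unbosonized. The use of two copies of a spinor goes back to the relation between KP and BKP \cite{JM83}. It was applied in \cite{LO15} to explain why the square of a Pfaff tau-function is a restricted Toda tau-function \cite{ASM02}, and in \cite{HO21} to expand KP tau-functions bilinearly in BKP ones.

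A word on terminology: $m$ is the order of $Q$ and is not the rank of a Lie algebra of type B. Our hierarchies should not be confused with the Toda lattices attached to such algebras or with the B-type reduction of \cite{UT84}.

Section 2 collects the facts on the Toda lattice that we need. Section 3 treats the constraint of order $m$ and the scalar equation. The spinor tau-function is constructed in section 4, and soliton solutions in section 5. Section 6 lists some remaining questions.

\section{The Toda lattice}

All functions are formal power series in the times over $\CC$, and we assume that $\tau_n(0,0)\neq 0$ for all $n$. An operator $\sum_j f_j(n)\Lambda^j$ is identified with the $\ZZ \times \ZZ$ matrix having $f_j(n)$ in the position $(n,n+j)$, so that $\dag$ is transposition. The dressing operators
$$
W=1+\sum_{k\geq 1}w_k(n)\Lambda^{-k}, \qquad
\bar W=e^{\varphi (n)}+\sum_{k\geq 1}\bar w_k(n)\Lambda^{k}
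$$
are lower and upper triangular respectively. The Lax operators are
$$
L=W\Lambda W^{-1}=\Lambda +\ldots , \qquad
\bar L=\bar W\Lambda^{-1}\bar W^{-1}=c_n\Lambda^{-1}+\ldots , \qquad c_n=e^{\varphi (n)-\varphi (n-1)}.
$$
With $B_k=(L^k)_{\geq 0}$ and $\bar B_k=(\bar L^k)_{<0}$, the hierarchy reads
\begin{equation}\label{sato}
\begin{aligned}
\p_{t_k}W&=B_kW-W\Lambda^k, &\qquad \p_{t_k}\bar W&=B_k\bar W,\\
\p_{\bar t_k}W&=\bar B_kW, & \p_{\bar t_k}\bar W&=\bar B_k\bar W-\bar W\Lambda^{-k}.
\end{aligned}
\end{equation}

We use the following standard facts \cite{UT84,T84}. The system (\ref{sato}) has a unique solution for any values of $W$, $\bar W$ at zero times. Each solution has a tau-function, unique up to a constant factor, such that the wave functions are
\begin{equation}\label{wave}
\begin{aligned}
\psi_n(z)&=e^{\xi (\bt ,z)}\sum_l W_{nl}z^l
=z^ne^{\xi (\bt ,z)}\, \frac{\tau_n(\bt -[z^{-1}],\bar \bt )}{\tau_n(\bt ,\bar \bt )},\\
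\bar \psi_n(z)&=e^{\xi (\bar \bt ,z)}\sum_l \bar W_{nl}z^{-l}
=z^{-n}e^{\xi (\bar \bt ,z)}\, \frac{\tau_{n+1}(\bt ,\bar \bt -[z^{-1}])}{\tau_n(\bt ,\bar \bt )}.
\end{aligned}
\end{equation}
Here $\xi (\bt ,z)=\sum_{k\geq 1}t_kz^k$, and the argument of $\bar \psi$ is inverted as compared with \cite{PZ23}. The inverse matrices are given by
\begin{equation}\label{dual}
\sum_l (W^{-1})_{ln}z^{n-l}=\frac{\tau_{n+1}(\bt +[z^{-1}],\bar \bt )}{\tau_{n+1}(\bt ,\bar \bt )},
\qquad
\sum_l (\bar W^{-1})_{ln}z^{l-n}=\frac{\tau_{n}(\bt ,\bar \bt +[z^{-1}])}{\tau_{n+1}(\bt ,\bar \bt )}.
\end{equation}
We also need the well-known Casoratian formula
\begin{equation}\label{cas}
\det_{1\leq i,j\leq k}\psi_{n+k-j}(\lambda_i)=\Delta (\lambda )\prod_{i=1}^k\lambda_i^ne^{\xi (\bt ,\lambda_i)}\cdot
\frac{\tau_n\bigl (\bt -\sum_i[\lambda_i^{-1}],\bar \bt \bigr )}{\tau_n(\bt ,\bar \bt )},
\end{equation}
where $\Delta (\lambda )=\prod_{i<j}(\lambda_i-\lambda_j)$. At $k=2$ it is the three-term Hirota--Miwa equation, which can be written as
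$$
\psi_{l+1}(\mu )-\frac{\psi_{l+1}(\lambda )}{\psi_l(\lambda )}\, \psi_l(\mu )=-\lambda \, \psi_l(\mu )\big |_{\bt \to \bt -[\lambda^{-1}]}.
$$
The general case follows by induction, using this relation to clear the last row.

A tau-function may be renormalized:
\begin{equation}\label{renorm}
\tau_n\to \tau_n\exp \Bigl (\sum_{k\geq 1}a_k(t_k+\bar t_k)\Bigr ).
\end{equation}
Put $\alpha (x)=\sum_k a_kx^k/k$. Then (\ref{renorm}) replaces $W$ by $We^{-\alpha (\Lambda^{-1})}$ and $\bar W$ by $\bar We^{-\alpha (\Lambda )}$. It changes neither $L$, $\bar L$ nor $\tau_n(\T ,-\T )$.

From now on all operators and wave functions are taken at $\bt =-\bar \bt =\T$. We write $\p_k=\p_{T_k}$ and $A_k=B_k-\bar B_k$, so that
\begin{equation}\label{flows}
\p_kW=A_kW-W\Lambda^k, \quad \p_k\bar W=A_k\bar W+\bar W\Lambda^{-k}, \quad
\p_k\psi =A_k\psi , \quad \p_k\bar \psi =A_k\bar \psi .
\end{equation}

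\section{The B-Toda hierarchy of order $m$}

For any $\ZZ \times \ZZ$ matrix $M(\T )$ set
$$
{\cal E}_k(M)=\p_kM+A_k^{\dag}M+MA_k .
$$
This is well defined because $A_k$ has finitely many diagonals, and ${\cal E}_k$ commutes with transposition. If the powers of $\Lambda$ in an operator $K$ are bounded from below, then (\ref{flows}) gives
\begin{equation}\label{undress}
{\cal E}_k\bigl ((W^{\dag})^{-1}K\bar W^{-1}\bigr )=(W^{\dag})^{-1}\bigl (\p_kK+[\Lambda^{-k},K]\bigr )\bar W^{-1}.
\end{equation}
In particular, for any Laurent series $f\in \CC ((\Lambda ))$ with constant coefficients the operator
$$
Q_f=(W^{\dag})^{-1}f\, \bar W^{-1}
$$
satisfies ${\cal E}_k(Q_f)=0$ for all $k$. It also satisfies $Q_f\bar L=L^{\dag}Q_f$.

Suppose that (\ref{con}) holds at $\T =0$ with an operator $Q$ of order exactly $m$. Then $W^{\dag}Q\bar W$ commutes with $\Lambda$, so $Q=Q_f(0)$ for a series $f$ starting with $\Lambda^{-m}$. The matrix $Q_f+Q_f^{\dag}$ solves the linear system ${\cal E}_k=0$ and vanishes at $\T =0$, hence it vanishes identically. Thus the constraint of any order is preserved by all the flows $\p_k$.

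The renormalization (\ref{renorm}) turns $Q_f$ into $Q_{fe^{2\alpha (\Lambda )}}$. After rescaling $Q$ we can therefore achieve $f=\Lambda^{-m}$. Accordingly, we fix $m$ and call a Toda tau-function {\it admissible} if
\begin{equation}\label{Q}
Q=(W^{\dag})^{-1}\Lambda^{-m}\bar W^{-1}
\end{equation}
is skew-symmetric. In this case $Q$ is automatically a difference operator of order $m$. Up to (\ref{renorm}), the admissible tau-functions are exactly those whose Lax operators obey a constraint of order $m$. For $m=1$ the operator (\ref{Q}) is the one of \cite{KZ22}.

The initial data of admissible solutions are free. One may take any $W(0)$ and any skew-symmetric $Q(0)$ of order $m$ with $Q_{n,n-m}\neq 0$ for all $n$, and find $\bar W(0)$ from (\ref{Q}).

Each order brings new solutions. For $m\geq 2$ take $W(0)=1$ and let $Q(0)$ be $\Lambda^{-m}-\Lambda^m$ with additional entries $1$, $-1$ in the positions $(0,1)$, $(1,0)$. A constraint of a lower order would be given at $\T =0$ by an operator $hQ$ with a nonzero constant series $h=\sum_{j\geq 1}h_j\Lambda^j$. The entry $(l,n)$ of $hQ$ is $h_{n+m-l}-h_{n-m-l}$ for $n\neq 0,1$, while for $n=1$ there is the extra term $h_{-l}$. Since $hQ$ has finitely many diagonals, $h$ is a polynomial, say of degree $d$. But then $(hQ)_{n-m-d,n}=-h_d\neq 0$ for $n\neq 0,1$, a contradiction.

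We now reduce the constraint to one equation.

\begin{theorem}\label{th1}
An admissible tau-function satisfies (\ref{scalar}) for all $n$. Conversely, let a Toda tau-function satisfy (\ref{scalar}), identically in $\T$, for three consecutive values of $n$. Then there are unique constants $a_k$, $k>m$, such that $\tau_n\exp \bigl (\sum_{k>m}a_k(t_k+\bar t_k)\bigr )$ is admissible. In particular, its Lax operators obey a constraint (\ref{con}) of order $m$.
\end{theorem}

\begin{proof}
Define $Q$ by (\ref{Q}). By (\ref{dual}), the left-hand side of (\ref{scalar}) equals $\tau_{n+1}^2Q_{nn}$, which proves the first statement. For the converse, put $M=Q+Q^{\dag}$ and $s_n=M_{nn}$. The matrix $M$ is symmetric and ${\cal E}_k(M)=0$.

{\it Step 1: all $s_n$ vanish.} We have $A_1=\Lambda +\ldots -c_n\Lambda^{-1}$ and $A_2=\Lambda^2+\ldots -c_nc_{n-1}\Lambda^{-2}$. Set $\eta_n=e^{\varphi (n+1)}M_{n,n+1}$ and assume that $s_n\equiv 0$ for some $n$. The equation ${\cal E}_1(M)_{nn}=0$ becomes $M_{n-1,n}=c_{n+1}M_{n,n+1}$, i.e.,
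\begin{equation}\label{eta1}
\eta_{n-1}=\eta_n .
\end{equation}
Further,
\begin{align*}
{\cal E}_1(M)_{n-1,n}&=\p_1M_{n-1,n}+M_{n-2,n}-c_{n+1}M_{n-1,n+1}+s_{n-1}+\ldots ,\\
{\cal E}_1(M)_{n,n+1}&=\p_1M_{n,n+1}+M_{n-1,n+1}-c_{n+2}M_{n,n+2}-c_{n+1}s_{n+1}+\ldots ,\\
\tfrac12 {\cal E}_2(M)_{nn}&=M_{n-2,n}-c_{n+1}c_{n+2}M_{n,n+2}+\ldots ,
\end{align*}
where the dots are linear combinations of $M_{n-1,n}$ and $M_{n,n+1}$. Multiply the second line by $c_{n+1}$, add the first and subtract the third. With the help of (\ref{eta1}) we obtain
\begin{equation}\label{eta2}
2e^{-\varphi (n)}\p_1\eta_n+\mu_n\eta_n+s_{n-1}-c_{n+1}^2s_{n+1}=0,
\end{equation}
where $\mu_n$ does not depend on $M$. This derivation applies to every symmetric solution of ${\cal E}_1={\cal E}_2=0$ with $s_n\equiv 0$. One such solution is $Q_{\Lambda}+Q_{\Lambda}^{\dag}$, for which all $s_l=0$ and all $\eta_l=1$. Hence $\mu_n=0$.

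Now let $s_n\equiv s_{n+1}\equiv 0$. Then $\eta_n=\eta_{n+1}$, and (\ref{eta2}) at the sites $n$ and $n+1$ gives
$$
e^{\varphi (n)}s_{n-1}=-e^{\varphi (n+1)}c_{n+2}^2\, s_{n+2}.
$$
Therefore three consecutive zeros propagate in both directions.

{\it Step 2: a solution with zero diagonal comes from a constant series.} Write $M=Y+Y^{\dag}$ with $Y$ strictly upper triangular, and let
$$
K=W^{\dag}Y\bar W=\sum_{i\geq 1}\kappa_i(n)\Lambda^i, \qquad \kappa_0=0.
$$
The matrix ${\cal E}_k(Y)$ is skew-symmetric because ${\cal E}_k(M)=0$. By (\ref{undress}),
$$
Z_k:=W^{\dag}{\cal E}_k(Y)\bar W=\sum_{i\geq 1}\p_k\kappa_i(n)\Lambda^i+\sum_{i\geq 1}\bigl (\kappa_i(n-k)-\kappa_i(n)\bigr )\Lambda^{i-k}.
$$
A skew-symmetric upper triangular matrix is zero. Hence $Z_k=0$ whenever $Z_k$ contains no negative powers of $\Lambda$. This is the case for $k=1$, so
\begin{equation}\label{kappa}
\kappa_i(n)-\kappa_i(n-1)=\p_1\kappa_{i-1}(n), \qquad i\geq 1.
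\end{equation}
Assume by induction that the $\kappa_i$ with $i<k$ do not depend on $n$. Then $Z_k$ has no negative powers, so it vanishes, and its coefficient at $\Lambda^0$ shows that $\kappa_k$ is $k$-periodic in $n$. By (\ref{kappa}), $\kappa_k$ is also linear in $n$. Hence it does not depend on $n$.

It follows that no $\kappa_i$ depends on $n$ and that $\p_kK=Z_k=0$ for all $k$. Thus $K$ is a constant series and $Y=Q_K$. The operator $Q-Y=Q_{\Lambda^{-m}-K}$ is skew-symmetric, so the required constants are found from $e^{2\alpha (\Lambda )}=1-\Lambda^mK$. For two choices of the $a_k$, $k>m$, the difference of the resulting operators (\ref{Q}) is both skew-symmetric and upper triangular. This proves uniqueness.
\end{proof}

One more form of the constraint will be needed. At $\T =0$ put $P=\bar W\Lambda^mW^{\dag}$, which is the upper triangular inverse of (\ref{Q}). The entries of $P+P^{\dag}$ vanish for $|n-n'|<m$ and are nonzero for $|n-n'|=m$. Hence its principal minors on $2m$ consecutive indices are nonzero.

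\begin{lemma}\label{rank}
A Toda tau-function is admissible if and only if ${\rm rank}\, (P+P^{\dag})=2m$.
\end{lemma}

\begin{proof}
If $Q^{\dag}=-Q$, then $Q(P+P^{\dag})=1-(PQ)^{\dag}=0$, and the kernel of $Q$ has dimension $2m$.

Conversely, let the rank be $2m$. Each row is then a combination of the next $2m$ rows. So $R(P+P^{\dag})=0$ for a difference operator $R$ of order $m$, which we normalize by $R_{n,n-m}P_{n-m,n}=1$. The matrix $RP$ is upper triangular with unit diagonal and $RP^{\dag}$ is lower triangular. Hence $RP=1$ and $RP^{\dag}=-1$. The first equality gives $R=Q$. The second gives $PQ^{\dag}=-1$, i.e., $Q^{\dag}=-Q$ at $\T =0$ and therefore at all $\T$.
\end{proof}

\section{Tau-function of the B-Toda hierarchy of order $m$}

Let $\SSS$ be the exterior algebra on $\theta_1,\ldots ,\theta_m$. Let $E$ be the $2m$-dimensional space spanned by the operators $\theta_a$ and $\p_{\theta_a}$ on $\SSS$, with the symmetric form $(v,v')=vv'+v'v$. The group ${\rm Spin}(2m,\CC )$ consists of the products of an even number of vectors $v\in E$ with $v^2=1$. The Chevalley pairing $\beta (s,s')$ is the coefficient of $\theta_1\cdots \theta_m$ in $s^ts'$, where $t$ reverses the order of factors. It is nondegenerate and satisfies \cite{C54}
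\begin{equation}\label{inv}
\beta (vs,s')=\beta (s,vs'), \qquad v\in E .
\end{equation}

By a {\it spinor tau-function} we mean a sequence of $\SSS$-valued series $\sigma_n(\T )$ such that $\sigma_n$ has the parity of $n$ in $\SSS$ and
\begin{equation}\label{bil}
\begin{split}
\res \Bigl [&z^{n-n'-2}e^{\xi (\T -\T ',z)}\sigma_{n-1}(\T -[z^{-1}])\otimes \sigma_{n'+1}(\T '+[z^{-1}])\\
&+z^{n'-n-2}e^{-\xi (\T -\T ',z)}\sigma_{n+1}(\T +[z^{-1}])\otimes \sigma_{n'-1}(\T '-[z^{-1}])\Bigr ]\\
&\qquad =(-1)^{n-n'+1}\sum_{a=1}^m\bigl (\theta_a\otimes \p_{\theta_a}+\p_{\theta_a}\otimes \theta_a\bigr )\, \sigma_n(\T )\otimes \sigma_{n'}(\T ')
\end{split}
\end{equation}
for all $n,n',\T ,\T '$. Tensor products are ordinary ones, with no sign rule. We put
$$
\rho_n(\T )=\beta \bigl (\sigma_n(\T ),\sigma_{n-m}(\T )\bigr ), \qquad \eps =(-1)^{m+1},
$$
and call $\sigma$ {\it nondegenerate} if $\rho_n(0)\neq 0$ for all $n$. The group ${\rm Spin}(2m,\CC )$ preserves both (\ref{bil}) and $\beta$.

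\begin{theorem}\label{th2}
The relation
\begin{equation}\label{main}
\tau_n(\T -[z^{-1}],-\T )=\beta \bigl (\sigma_n(\T ),\sigma_{n-m}(\T -[z^{-1}])\bigr )
\end{equation}
defines a bijection between admissible Toda tau-functions and nondegenerate spinor tau-functions modulo ${\rm Spin}(2m,\CC )$. At $z=\infty$ it gives (\ref{pair}).
\end{theorem}

The idea of the proof is as follows. By Lemma \ref{rank}, a natural symmetric form has rank $2m$ on the span of the wave functions. Adding a component in $E$ makes this span maximal isotropic, and $\sigma$ is the corresponding pure spinor.

\paragraph{Fermions.} On arbitrary sequences $\sigma =(\sigma_n(\T ))$ define
\begin{equation}\label{vertex}
\begin{aligned}
(X(z)\sigma )_n(\T )&=z^{n-1}e^{\xi (\T ,z)}\sigma_{n-1}(\T -[z^{-1}]), &\quad X(z)&=\sum_jX_jz^j,\\
(X^*(z)\sigma )_n(\T )&=z^{-n-1}e^{-\xi (\T ,z)}\sigma_{n+1}(\T +[z^{-1}]), & X^*(z)&=\sum_jX^*_jz^{-j-1},
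\end{aligned}
\end{equation}
and $(\hat v\sigma )_n=(-1)^nv\sigma_n$ for $v\in E$. A {\it bra} is a finite linear combination of Taylor coefficients of components, regarded as a functional on sequences. The space of sequences is the full dual of the space of bras.

Let $\langle n|$ be the evaluation $\sigma \mapsto \sigma_n(0)$. By the boson-fermion correspondence \cite{JM83}, the only nonzero anticommutators of the modes are $\{X_j,X_j^*\}=1$. Moreover, the bras on scalar sequences form the Fock module generated by any one $\langle n|$, with
$$
\langle n|X_j=0 \quad (j\geq n), \qquad \langle n|X_j^*=0 \quad (j<n), \qquad \langle n|X_{n-1}=\langle n-1|.
$$

Put $H=\CC ((z^{-1}))\oplus \CC ((z^{-1}))$ and ${\cal H}=H\oplus E$. For $x=(u,\bar u,v)\in {\cal H}$ set
$$
(x,x')=\res \, (u\bar u'+\bar uu')+(v,v'), \qquad \hat x=\res \bigl (\bar uX(z)+uX^*(z)\bigr )+\hat v .
$$
The form is nondegenerate. Only finitely many modes in $\hat x$ act nontrivially on a given bra, so $\hat x$ is well defined, and $\{\hat x,\hat x'\}=(x,x')$. We have $\langle n|\hat x=0$ for $x$ in the isotropic subspace
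$$
H_n=\bigl \{(u,\bar u):\ u=O(z^{n-1}),\ \bar u=O(z^{-n-1})\bigr \}\subset H .
$$

Given $\sigma$ and a bra $b$, define $x_b\in {\cal H}$ by $(x_b,y)=b(\hat y\sigma )$ for all $y\in {\cal H}$. Its component in $H$ is $\bigl (b(X(z)\sigma ),\, b(X^*(z)\sigma )\bigr )$. Applying $b\otimes b'$ to (\ref{bil}), we see that (\ref{bil}) is equivalent to
\begin{equation}\label{orth}
(x_b,x_{b'})=0 \quad \mbox{for all } b,b', \qquad \mbox{that is,}\quad \hat x_b\, \sigma =0 \quad \mbox{for all } b .
\end{equation}
The next lemma is the usual construction of a pure spinor, in the form we need.

\begin{lemma}\label{pure}
Let ${\cal V}\subset {\cal H}$ be isotropic, and let ${\cal H}={\cal V}\oplus H_n\oplus E'$ for some $n$ and some maximal isotropic $E'\subset E$. Then the sequences annihilated by ${\cal V}$ form a line. A nonzero $\sigma$ on this line has $\sigma_n(0)\neq 0$ and $x_b\in {\cal V}$ for all $b$, so it satisfies (\ref{bil}).
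\end{lemma}

\begin{proof}
Let $N=H_n\oplus E'$, and let $b_0$ be $\langle n|$ followed by a nonzero functional on $\SSS$ vanishing on $E'\SSS$. Then $b_0\hat y=0$ for $y\in N$. Let $N'$ be spanned by the modes that do not kill $\langle n|$ and by an isotropic complement of $E'$ in $E$. By the Fock module structure, the map $y_1\wedge \cdots \wedge y_r\mapsto b_0\hat y_1\cdots \hat y_r$ is an isomorphism of $\bigwedge N'$ onto the space of bras.

Replacing each $y_i$ by the vector of ${\cal V}$ congruent to it modulo $N$ changes the image by terms with fewer factors. So the same map is an isomorphism on $\bigwedge {\cal V}$. A sequence is annihilated by ${\cal V}$ exactly when it vanishes on the image of $\bigwedge^{>0}{\cal V}$. These sequences form a line, on which $b_0\neq 0$. Finally, $x_b\in {\cal V}^{\perp}$, and ${\cal V}^{\perp}={\cal V}$ because ${\cal V}$ has the isotropic complement $N$.
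\end{proof}

\paragraph{Two copies of the spinor.} Let $\sigma$ be a spinor tau-function. Put
$$
G_{nn'}(\T ,\T ')=\beta \bigl (\sigma_n(\T ),\sigma_{n'}(\T ')\bigr ), \qquad \Omega_j=X_j\otimes X_j^*+X_j^*\otimes X_j .
$$
By parity, $G_{nn'}=0$ unless $n-n'\equiv m \pmod 2$. Apply $\beta$ to (\ref{bil}) and use (\ref{inv}) together with $\{\theta_a,\p_{\theta_a}\}=1$. The result is
\begin{equation}\label{eigen}
\sum_j\Omega_j\, G=\eps m\, G .
\end{equation}

Call a nonzero product of $\langle n|$ and modes a basis bra. It is an eigenvector of each $X_jX_j^*$, and we say that the site $j$ is occupied if the eigenvalue is $1$. For a product $b=b_1\otimes b_2$ of basis bras let $D(b)$ be the finite set of sites occupied in exactly one of them.

\begin{lemma}\label{swap}
If $|D(b)|<m$, then $b(G)=0$. If $|D(b)|=m$ and $j\in D(b)$, then $(b\, \Omega_j)(G)=\eps \, b(G)$.
\end{lemma}

\begin{proof}
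The operators $\Omega_j$ commute. We have $b\, \Omega_j=0$ for $j\notin D(b)$ and $b\, \Omega_j^2=b$ for $j\in D(b)$. Hence $b$ is the sum, over signs $\eps_j=\pm 1$, of the joint eigenvectors $b\prod_{j\in D(b)}\frac12 (1+\eps_j\Omega_j)$. By (\ref{eigen}), such a term vanishes on $G$ unless $\sum_j\eps_j=\eps m$. This is impossible for $|D(b)|<m$, and it forces all $\eps_j=\eps$ for $|D(b)|=m$.
\end{proof}

Equation (\ref{bil}) is invariant under a common translation of $\T$ and $\T '$. So the lemma also applies to $G^{\T}=G(\T +\cdot \, ,\T +\cdot \, )$, coefficientwise in $\T$.

Consider the bra $b:\tilde \sigma \mapsto \beta (\sigma_n(\T ),\tilde \sigma_{n-m+1}(\T ))$, which is a power series in $\T$. We claim that the component of $x_b$ in $H$ is
\begin{equation}\label{Phi}
\begin{split}
\Phi_n(\T )=\Bigl (&z^{n-m}e^{\xi (\T ,z)}\beta \bigl (\sigma_n(\T ),\sigma_{n-m}(\T -[z^{-1}])\bigr ),\\
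&\quad \eps z^{-n-1}e^{-\xi (\T ,z)}\beta \bigl (\sigma_{n+1}(\T +[z^{-1}]),\sigma_{n+1-m}(\T )\bigr )\Bigr ).
\end{split}
\end{equation}
The first entry is immediate from (\ref{vertex}). The second is $e^{-\xi (\T ,z)}\sum_jz^{-j-1}b_j(G^{\T})$, where $b_j=\langle n|\otimes \langle n-m+1|X_j^*$. For $j\leq n-m$ we have $b_j=0$. For $n-m<j<n$ we have $|D(b_j)|=m-2$. For $j\geq n$ we have $|D(b_j)|=m$ and $b_j\Omega_j=\langle n|X_j^*\otimes \langle n-m+1|$. By Lemma \ref{swap}, in all three cases
$$
b_j(G^{\T})=\eps \bigl (\langle n|X_j^*\otimes \langle n-m+1|\bigr )(G^{\T}).
$$
Summation over $j$ gives (\ref{Phi}).

\paragraph{Comparison with the wave functions.} For a Toda tau-function put
$$
\Psi_n(\T )=\bigl (z^{-m}\psi_n(z),\ \eps z^{-1}\bar \psi_n(z)\bigr ),
$$
and let $V\subset H$ be the span of the vectors $\Psi_n(0)$. By (\ref{flows}), $\Psi_n(\T )\in V[[\T ]]$. By (\ref{wave}),
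\begin{equation}\label{gram}
\bigl (\Psi_n(0),\Psi_{n'}(0)\bigr )=\eps \, (P+P^{\dag})_{nn'} .
\end{equation}

\begin{lemma}\label{unique}
Any element of $V[[\T ]]$ of the form $\bigl (e^{\xi (\T ,z)}O(z^{n+k-m-1}),\, e^{-\xi (\T ,z)}O(z^{-n-1})\bigr )$ is a linear combination of $\Psi_n(\T ),\ldots ,\Psi_{n+k-1}(\T )$ over $\CC [[\T ]]$.
\end{lemma}

\begin{proof}
Take a finite combination of the $\Psi_l(0)$ with the largest index $l_+$ and the smallest index $l_-$. Its two entries have exact orders $z^{l_+-m}$ and $z^{-l_--1}$. This proves the claim at $\T =0$. In general, give $T_j$ the weight $j$. The Taylor coefficients of the lowest weight obey the same bounds without the exponentials. They can therefore be removed by subtracting a combination of $\Psi_n(\T ),\ldots ,\Psi_{n+k-1}(\T )$, and we continue by induction on the weight.
\end{proof}

\begin{lemma}\label{compare}
Let $\tau$ be a Toda tau-function and $\sigma$ a spinor tau-function such that the component in $H$ of every $x_b$ lies in $V$. Then the right-hand side of (\ref{main}) equals the left-hand side multiplied by a constant independent of $n$.
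\end{lemma}

\begin{proof}
Lemma \ref{unique} with $k=1$ gives $\Phi_n=\rho_n\Psi_n$. With $\chi_n(\T )=\rho_n(\T )/\tau_n(\T ,-\T )$ this reads
\begin{align*}
\beta \bigl (\sigma_n(\T ),\sigma_{n-m}(\T -[z^{-1}])\bigr )&=\chi_n(\T )\, \tau_n(\T -[z^{-1}],-\T ),\\
\beta \bigl (\sigma_{n+1}(\T +[z^{-1}]),\sigma_{n+1-m}(\T )\bigr )&=\chi_n(\T )\, \tau_{n+1}(\T ,-\T -[z^{-1}]).
\end{align*}
Replace $n$, $\T$ by $n+1$, $\T +[z^{-1}]$ in the first line and compare with the second. We get $\chi_{n+1}(\T +[z^{-1}])=\chi_n(\T )$. Expansion in $z^{-1}$ shows that $\chi_n(\T )$ depends neither on $n$ nor on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\it From $\tau$ to $\sigma$.} Let $\tau$ be admissible. By Lemma \ref{rank} there are vectors $v_n\in E$ with $(v_n,v_{n'})=-\eps (P+P^{\dag})_{nn'}$, and they are unique up to the group $O(E)$. Any $2m$ consecutive $v_n$ form a basis of $E$. The spaces $E_n={\rm span}\, (v_n,\ldots ,v_{n+m-1})$ are maximal isotropic, and $E=E_{n-m}\oplus E_n$. By (\ref{gram}), the span ${\cal V}$ of the vectors $(\Psi_n(0),v_n)$ is isotropic.

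The vector $\Psi_l(0)$ lies in $H_n$ for $n\leq l<n+m$. The remaining $\Psi_l(0)$ form a basis of $H/H_n$, as their leading terms show. Hence ${\cal H}={\cal V}\oplus H_n\oplus E_{n-m}$ for every $n$. Lemma \ref{pure} gives a solution $\sigma$ of (\ref{bil}) annihilated by ${\cal V}$, with $\sigma_n(0)\neq 0$ for all $n$.

The operator that acts on $\sigma_n$ as $(-1)^n$ times the parity operator of $\SSS$ anticommutes with every $\hat x$. So it preserves the line spanned by $\sigma$, and either each $\sigma_n$ has the parity of $n$, or each has the opposite parity. For $v\in E$ with $v^2=1$, the sequence $\hat v\sigma$ corresponds in the same way to the mirror images of the $v_n$ in the hyperplane $v^{\perp}$. Making this replacement if necessary, we obtain the required parity.

Apply $\langle n|$ to the condition that $(\Psi_l(0),v_l)$ annihilates $\sigma$, with $n\leq l<n+m$. This gives $E_n\sigma_n(0)=0$. Since the Clifford module $\SSS$ is irreducible, it is the sum of $\CC \sigma_n(0)$ and $E_{n-m}\SSS$. By (\ref{inv}), the second summand is $\beta$-orthogonal to $\sigma_{n-m}(0)$. As $\beta$ is nondegenerate, $\rho_n(0)\neq 0$. The constant in Lemma \ref{compare} is therefore nonzero, and a rescaling of $\sigma$ gives (\ref{main}).

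{\it From $\sigma$ to $\tau$.} Let $\sigma$ be nondegenerate. Relation (\ref{main}) and its shift $\T \to \T +[z^{-1}]$ force $\Psi_n(0)=\Phi_n(0)/\rho_n(0)$ and $\tau_0(0,0)=\rho_0(0)$. By (\ref{Phi}), these conditions define initial values $W(0)$, $\bar W(0)$ of the required form, and hence a unique Toda tau-function $\tau$.

By (\ref{orth}), there are $v_n\in E$ such that the vectors $(\Psi_n(0),v_n)$ span an isotropic subspace annihilating $\sigma$. Then (\ref{gram}) shows that the rank of $P+P^{\dag}$ is at most, and hence exactly, $2m$. So $\tau$ is admissible, and this subspace is a space ${\cal V}$ of the kind constructed above. By Lemma \ref{pure} it contains all $x_b$, and Lemma \ref{compare} gives (\ref{main}).

{\it Uniqueness of $\sigma$.} Let $\sigma$ and $\sigma '$ give the same $\tau$. Their vectors $v_n$ and $v_n'$ have the same Gram matrix, so they differ by a product of reflections. By Lemma \ref{pure}, $\sigma '=c\, \hat w_1\cdots \hat w_r\sigma$ with $w_i\in E$, $w_i^2=1$. The parity condition makes $r$ even, and (\ref{inv}) gives $c^2=1$. Since $-1\in {\rm Spin}(2m,\CC )$, the two spinors lie in one orbit.
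\end{proof}

\paragraph{The lowest orders.} For $m=1$ write $\sigma_n=\tau^B_n$ for even $n$ and $\sigma_n=\tau_n^B\theta_1$ for odd $n$. Then (\ref{bil}) is the bilinear equation of \cite{PZ23}, and $\rho_n=\tau_n^B\tau_{n-1}^B$. For $m=2$ write $\sigma_n=f_n+g_n\theta_1\theta_2$ for even $n$ and $\sigma_n=f_n\theta_1+g_n\theta_2$ for odd $n$. Then
$$
\tau_n(\T ,-\T )=f_n\, g_{n-2}-g_n\, f_{n-2}.
$$
We can now settle the conjecture of \cite{PZ23}.

\begin{corollary}
Let a Toda tau-function satisfy (\ref{first}) for three consecutive $n$. Then there is a unique factor $\exp \bigl (\sum_{k\geq 2}a_k(t_k+\bar t_k)\bigr )$ whose product with $\tau_n$ satisfies (\ref{PZ}) for all $n$. In general this factor is not equal to $1$.
\end{corollary}

\begin{proof}
By Theorem \ref{th1} with $m=1$, a factor of this form makes $\tau$ admissible. Then (\ref{main}) gives $\tau_n(\T ,-\T -[z^{-1}])=\tau_n^B(\T +[z^{-1}])\tau^B_{n-1}(\T )$. Hence (\ref{PZ}) holds with $1$ in place of $1-z^{-2}$.

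The renormalization (\ref{renorm}) multiplies the left-hand side of (\ref{PZ}) by $e^{-2\alpha (z^{-1})}$ and does not change the right-hand side. This proves uniqueness. It also shows that a further multiplication by $\exp \bigl (\sum_{l\geq 1}(t_{2l}+\bar t_{2l})\bigr )$ yields (\ref{PZ}). Finally, the tau-function $\exp (-\sum_kkt_k\bar t_k)$ satisfies (\ref{PZ}), so its product with $e^{t_2+\bar t_2}$ satisfies (\ref{first}) but not (\ref{PZ}).
\end{proof}

\paragraph{The Toda tau-function at all times.} For variables $\lambda_1,\ldots ,\lambda_k$ and a set $I$ of indices write $[\lambda_I^{-1}]=\sum_{i\in I}[\lambda_i^{-1}]$.

\begin{theorem}\label{th3}
Let $\tau$ and $\sigma$ be related by (\ref{main}). For every $k\geq m$,
\begin{equation}\label{all}
\begin{split}
\tau_n\Bigl (\T -\sum_{i=1}^k[\lambda_i^{-1}],-\T \Bigr )=2^{-m}\sum_{I,J}&(-1)^{pm+p(p+1)/2}\prod_{i\in I}\lambda_i^{m-p}\prod_{i\in I,\, j\in J}\frac{\lambda_j}{\lambda_j-\lambda_i}\\
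&\times \beta \bigl (\sigma_{n-p}(\T -[\lambda_I^{-1}]),\, \sigma_{n-m+p}(\T -[\lambda_J^{-1}])\bigr ),
\end{split}
\end{equation}
where $I$ runs over all subsets of $\{1,\ldots ,k\}$, $J$ is the complement of $I$, and $p=|I|$.
\end{theorem}

The first $k$ power sums of the $\lambda_i^{-1}$ are algebraically independent and $k$ is arbitrary. So (\ref{all}) determines every Taylor coefficient of $\tau_n(\bt ,\bar \bt )$.

\begin{proof}
Let $\Pi$ multiply the component $(l,l')$ of a double sequence by $(-1)^{l-l'}$. For $y\in H$ put $y^{\sharp}=\hat y\otimes 1+\Pi (1\otimes \hat y)$. The same notation is used for the modes and for $X(z)$, $X^*(z)$. For two vectors $y$, $y'$, the anticommutator of the first summands is $(y,y')$, that of the second summands is $-(y,y')$, and the mixed ones vanish. So the operators $y^{\sharp}$ anticommute. Set $n'=n-m+k\geq n$ and consider the alternating form
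$$
F(y_1,\ldots ,y_k)=\bigl (y_1^{\sharp}\cdots y_k^{\sharp}G\bigr )_{nn'}(\T ,\T ).
$$

For fixed $y_2,\ldots ,y_k$ we have $F=(x,y_1)$, where by (\ref{vertex})
$$
x=\bigl (e^{\xi (\T ,z)}O(z^{n'-1}),\ e^{-\xi (\T ,z)}O(z^{-n-1})\bigr ).
$$
Move $y_1^{\sharp}$ to the right, so that it acts directly on a copy of $\sigma$. This shows that each Taylor coefficient of $F$ has the form $b(\hat y_1\sigma )$ for some bra $b$. Hence $x\in V[[\T ]]$, and by Lemma \ref{unique} it is a combination of $\Psi_n,\ldots ,\Psi_{n+k-1}$.

Extend $F$ to $H[[\T ]]$. It vanishes whenever one argument lies in the common kernel of the $k$ linear forms $(\Psi_{n+k-j},\cdot \, )$, $1\leq j\leq k$. These forms are independent at $\T =0$, so $F$ is a multiple of their exterior product. In terms of generating series,
\begin{equation}\label{det}
\bigl (X^{\sharp}(\lambda_1)\cdots X^{\sharp}(\lambda_k)G\bigr )_{nn'}(\T ,\T )=C(\T )\det_{1\leq i,j\leq k}\bigl (\lambda_i^{-m}\psi_{n+k-j}(\lambda_i)\bigr ).
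\end{equation}

Divide both sides by $\prod_ie^{\xi (\T ,\lambda_i)}$. Iterating (\ref{vertex}), we find that the left-hand side becomes
\begin{equation}\label{expand}
\sum_{I,J}{\rm sgn}(I,J)\, \delta_{k-p}\, \Delta (\lambda_I)\Delta (\lambda_J)\prod_{i\in I}\lambda_i^{n-p}\prod_{j\in J}\lambda_j^{n-m+p}\,
G_{n-p,\, n-m+p}\bigl (\T -[\lambda_I^{-1}],\T -[\lambda_J^{-1}]\bigr ).
\end{equation}
Here ${\rm sgn}(I,J)$ is the sign of the shuffle, and $\delta_q=(-1)^{qm+q(q+1)/2}$ is the contribution of $q$ factors $\Pi$.

To find $C$, take the coefficient of $\lambda_1^{n'-1}\lambda_2^{n'-2}\cdots \lambda_k^{n-m}$:
$$
C(\T )=\bigl (\langle n|\otimes \langle n'|\bigr )X^{\sharp}_{n'-1}X^{\sharp}_{n'-2}\cdots X^{\sharp}_{n-m}\, (G^{\T}).
$$
For $j\geq n$ only the second summand of $X_j^{\sharp}$ contributes, so there are $2^m$ terms. They are all equal. Indeed, fix $j$ with $n-m\leq j<n$, choose a summand in every other factor, and move $X_j^{\sharp}$ to the last place. The bra $b$ standing before it has the site $j$ occupied in both copies, and $b\, \Pi =\eps b$. Further, $|D(b(1\otimes X_j))|=m$ and $b(1\otimes X_j)\Omega_j=b(X_j\otimes 1)$. By Lemma \ref{swap}, the two summands of $X_j^{\sharp}$ contribute equally. The term in which the second summand is always chosen is $\delta_k\rho_n$. Therefore $C=2^m\delta_k\, \tau_n(\T ,-\T )$.

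By (\ref{cas}), the sum (\ref{expand}) thus equals $2^m\delta_k\Delta (\lambda )\prod_i\lambda_i^{n-m}$ times the left-hand side of (\ref{all}). It remains to use
$$
\Delta (\lambda )={\rm sgn}(I,J)\Delta (\lambda_I)\Delta (\lambda_J)\prod_{i\in I,\, j\in J}(\lambda_i-\lambda_j), \qquad
\delta_k\delta_{k-p}(-1)^{p(k-p)}=(-1)^{pm+p(p+1)/2}.
$$
This gives (\ref{all}).
\end{proof}

\section{Soliton solutions}

Let $\nu (n)\in \{0,1\}$ be the parity of $n$. The sequence
$$
\sigma^0_n(\T )=\exp \Bigl (\frac12 \sum_{k\geq 1}kT_k^2\Bigr )\, \theta_1^{\nu (n)}
$$
solves (\ref{bil}) for $m=1$ \cite{PZ23}. It then solves (\ref{bil}) for every $m$, since it is killed by $\p_{\theta_a}$ for $a\geq 2$. For $m\geq 2$ it is degenerate, but nondegenerate solutions are obtained from it by the usual action of vertex operators.

Let $x,y\in {\cal H}$ span an isotropic subspace, and put $g=1+\hat x\hat y$. Then $g\hat wg^{-1}=\widehat{Rw}$ for $w\in {\cal H}$, where $Rw=w+(y,w)x-(x,w)y$ is an isometry. The vector $x_b$ built from $g\sigma$ is the image under $R$ of the vector $x_{bg}$ built from $\sigma$. By (\ref{orth}), $g$ maps spinor tau-functions to spinor tau-functions.

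Put $\zeta (\T ,w)=\xi (\T ,w)-\xi (\T ,w^{-1})$. For an ordered list $U=(w_1,\ldots ,w_r)$ of parameters set
$$
\Gamma (U)=\prod_{i<j}\frac{w_i-w_j}{w_iw_j-1}.
$$
From (\ref{vertex}) we find
$$
\bigl (X(w_1)\cdots X(w_r)\sigma^0\bigr )_n(\T )=\Gamma (U)\prod_{i=1}^r\frac{w_i^{n-1}e^{\zeta (\T ,w_i)}}{(1-w_i^{-2})^{1/2}}\; \sigma^0_{n-r}(\T ).
$$
Each Taylor coefficient in $\T$ of this expression is a Laurent series in the $w_i$ which converges absolutely for $|w_i|>1$. Each Taylor coefficient of (\ref{bil}) involves only finitely many Taylor coefficients of $\sigma$. We may therefore apply the preceding argument to the truncated sums $\sum_{|j|\leq M}X_jw^j$ and let $M\to \infty$. It follows that
$$
\sigma =\prod_{a=2}^m\bigl (1+d_a\hat \theta_aX(r_a)\bigr )\prod_{i=1}^N\bigl (1+\gamma_iX(p_i)X(q_i)\bigr )\, \sigma^0
$$
is a spinor tau-function whenever $|r_a|,|p_i|,|q_i|>1$. After a rescaling of the constants $d_a$, $\gamma_i$ it takes the form
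\begin{equation}\label{soliton}
\sigma_n(\T )=\exp \Bigl (\frac12 \sum_{k\geq 1}kT_k^2\Bigr )\sum_{A,J}\ \prod_{a\in A}d_a\prod_{i\in J}\gamma_i\cdot \Gamma (U_{A,J})\prod_{w\in U_{A,J}}w^ne^{\zeta (\T ,w)}\cdot \theta_1^{\nu (n-l)}\theta_{a_1}\cdots \theta_{a_l}.
\end{equation}
Here $A=\{a_1<\ldots <a_l\}$ runs over the subsets of $\{2,\ldots ,m\}$ and $J$ over the subsets of $\{1,\ldots ,N\}$. The list $U_{A,J}$ consists of $r_{a_l},\ldots ,r_{a_1}$ followed by the pairs $p_i,q_i$ with $i\in J$. At $m=1$ these are the $N$-soliton solutions of \cite{PZ23}.

Let us check that (\ref{soliton}) is nondegenerate for generic parameters. Each $\rho_n(0)$ is a rational function of them. At $\gamma_i=0$ it equals
$$
\prod_{a=2}^md_ar_a^n\cdot \sum_A\pm \, \Gamma (U_{A,\emptyset})\, \Gamma (U_{A',\emptyset})\prod_{a\in A'}r_a^{-m},
$$
where $A'$ is the complement of $A$ in $\{2,\ldots ,m\}$. Take distinct $r_a$ and multiply all of them by a large number $s$. A term of the sum with $|A'|=l'$ is then of order $s^{-(m-1)(m-2)/2-l'(l'+1)}$, so the single term with $A'=\emptyset$ dominates. Hence no $\rho_n(0)$ vanishes identically. Outside a countable union of hypersurfaces in the parameter space, Theorem \ref{th2} turns (\ref{soliton}) into an $N$-soliton solution of the hierarchy of order $m$.

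For example, take $m=2$, $N=0$, $d_2=d$ and $r_2=r$. Then (\ref{main}) and (\ref{Q}) give
$$
\tau_n(\T ,-\T )=d\, (1-r^2)\, r^{n-2}\exp \Bigl (\sum_{k\geq 1}kT_k^2+\zeta (\T ,r)\Bigr ),
$$
$$
Q=r^{-1}(\Lambda^{-1}-\Lambda )(\Lambda +\Lambda^{-1}-r-r^{-1}).
$$

\section{Concluding remarks}

We have described, in terms of tau-functions, the Toda lattice with a skew-symmetric constraint (\ref{con}) of any order. Up to the normalization (\ref{renorm}), the constraint is equivalent to the scalar equation (\ref{scalar}) at three sites, and also to the spinor bilinear equation (\ref{bil}). Formula (\ref{all}) recovers the whole Toda tau-function from the spinor. The product $\tau_n^B\tau_{n-1}^B$ found in \cite{PZ23} is the Chevalley pairing for ${\rm Spin}(2)$. It consists of a single term because the half-spin representations of this group are one-dimensional.

Some questions remain. We do not know whether three sites is the minimal number in Theorem \ref{th1}. We have assumed that $\tau_n(0,0)\neq 0$ for all $n\in \ZZ$, so semi-infinite lattices require a separate treatment. The question raised in \cite{KZ22} also covers symmetric operators $Q$, which lead to constraints of type C and have not been considered here.

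\end{document}
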